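\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\def\la{\langle}
\def\ra{\rangle}
\def\w{\wedge}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Pk{{\mathbf P}}
\def\1{{\bf 1}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\Ce{{\mathcal C}}
\def\tG{\widetilde{\mathcal G}}
\DeclareMathOperator{\psh}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\DMA}{DMA}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Non-pluripolar energy modulo full mass]
{Non-pluripolar energy modulo full mass and the domain of the
Monge-Amp\`ere operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

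\begin{document}

\begin{abstract}
Andersson, Witt Nystr\"om, and Wulcan proved that the Monge-Amp\`ere
currents of certain regularizations of a plurisubharmonic (psh) function
converge if the function has finite non-pluripolar energy. We extend their
theorem to a strictly larger class, where the energy need only be finite
relative to a function that loses no mass, and to regularizations twisted
by an arbitrary locally bounded psh function.

On a compact K\"ahler manifold $(X,\omega)$ we determine for which
functions in this class the limit is the same for all decreasing sequences.
In top degree these turn out to make up the entire domain $\DMA(X,\omega)$
of the Monge-Amp\`ere operator. They are also precisely the functions that
locally dominate the sum of a function of full mass and a function in the
B\l{}ocki-Cegrell class. This solves the problem of Coman, Guedj, and
Zeriahi of characterizing $\DMA(X,\omega)$, and shows that this set is
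convex and stable under maxima. An example on $\Pk^2$ shows that the energy
condition cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Consider a plurisubharmonic (psh) function $u$ on a domain
$\Omega\subset\C^n$, $n\geq2$. When $u$ is locally bounded, the work of
Bedford and Taylor \cite{BT82} provides closed positive currents
$(dd^cu)^p$ that are continuous along decreasing sequences. For $p=n$ this
continuity persists exactly in the class $\D(\Omega)$ described by Cegrell
\cite{C} and B\l{}ocki \cite{B06}. For a general $u$ one still has the
non-pluripolar currents
\[
\la dd^cu\ra^p=\lim_{t\to\infty}\1_{\{u>-t\}}(dd^cu^{(t)})^p,
\qquad u^{(t)}:=\max(u,-t),
\]
of \cite{BT87,BEGZ}, but they ignore what happens on the polar set of $u$.

Andersson, Witt Nystr\"om, and Wulcan \cite{AWW} recovered the missing part
for functions of \emph{finite non-pluripolar energy}. Their class
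$\G_k(\Omega)$ consists of those $u$ for which $\la dd^cu\ra^j$ and
$u\la dd^cu\ra^j$ are locally finite for $j\leq k$. For such $u$ they put
$[dd^cu]^p=dd^c(u\la dd^cu\ra^{p-1})$, $p\leq k+1$. Their main result,
\cite[Theorems~1.3, 1.5, and~5.1]{AWW}, expresses in terms of these
currents the limit of $(dd^c\max(u,v-\ell))^p$, and of more general
regularizations, when $v$ is smooth and psh. The case of analytic
singularities goes back to \cite{ABW,B19}.

Infinite energy is not in itself an obstruction to convergence. On a
compact K\"ahler manifold, for instance, functions of full mass behave well
along all decreasing sequences whatever their energy, \cite{GZ}. This
suggests measuring the energy of $u$ relative to a less singular function
that loses no mass.

\begin{df}\label{deflocal}
Let $0\leq k\leq n-1$. A psh function $u$ belongs to $\tG_k(\Omega)$ if
$\la dd^cu\ra^j$ is locally finite for $j\leq k$, and near each point there
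is a psh function $\psi\geq u$ such that, for $0\leq j\leq k$,
\begin{enumerate}
\item[(i)] $\psi-u$ is locally integrable with respect to $\la dd^cu\ra^j$;
\item[(ii)] $\la dd^c\psi\w(dd^cu)^j\ra$ is locally finite and is the limit
of $dd^c\psi^{(t)}\w\la dd^cu\ra^j$ as $t\to\infty$.
\end{enumerate}
For such $u$ and $1\leq p\leq k+1$ we set
\[
[dd^cu]^p=\la dd^c\psi\w(dd^cu)^{p-1}\ra
-dd^c\big((\psi-u)\la dd^cu\ra^{p-1}\big)
\]
and $S_p(u)=[dd^cu]^p-\la dd^cu\ra^p$.
\end{df}

We will see that these currents are closed, positive, and independent of
$\psi$. A constant $\psi$ gives back the class $\G_k(\Omega)$ and the
currents of \cite{AWW}. The new class is strictly larger in general, see
Example~\ref{product}.

\begin{thm}\label{local}
Let $u\in\tG_k(\Omega)$ and let $v$ be any locally bounded psh function.
Let $\chi_\ell\colon\R\to\R$ be nondecreasing convex functions, each
bounded from below, with $\chi_\ell(t)\to t$ for all $t$, and put
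$u_\ell=\chi_\ell\circ(u-v)+v$. Then, for $p\leq k+1$,
\begin{equation}\label{locallimit}
(dd^cu_\ell)^p\to[dd^cu]^p+\sum_{j=1}^{p-1}S_j(u)\w(dd^cv)^{p-j},
\qquad\ell\to\infty.
\end{equation}
\end{thm}

The basic case is $u_\ell=\max(u,v-\ell)$. If $\chi_\ell'$ exceeds $1$
somewhere, then $u_\ell$ is locally a difference of bounded psh functions,
and the product is defined by multilinearity. The theorem of \cite{AWW} is
the case where $u\in\G_k(\Omega)$ and $v$ is smooth. A truncation limit
involving a nonsmooth function is computed in a divisorial setting in
\cite[Appendix~A]{Q}.

\bigskip

The notion of a function that loses no mass is simplest on a compact
K\"ahler manifold $(X,\omega)$ of dimension $n$. Write
$\omega_\varphi=\omega+dd^c\varphi$ and $V=\int_X\omega^n$, and let
\[
\F_q(X,\omega)=\Big\{\varphi\in\psh(X,\omega):
\int_X\la\omega_\varphi\ra^q\w\omega^{n-q}=V\Big\}.
\]
Then $\F(X,\omega):=\F_n(X,\omega)$ is the full mass class, which is
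denoted by $\mathcal E(X,\omega)$ in \cite{GZ}.

\begin{df}\label{defglobal}
An $\omega$-psh function $\varphi$ has \emph{finite non-pluripolar energy
of order $k$ modulo full mass}, $\varphi\in\tG_k(X,\omega)$, if there is a
$\psi\in\F(X,\omega)$ such that
\[
\int_X(\psi-\varphi)^+\la\omega_\varphi\ra^j\w\omega^{n-j}<\infty,
\qquad 0\leq j\leq k.
\]
\end{df}

The choice $\psi=0$ gives the class $\G_k(X,\omega)$ of \cite{AWW}, and
$\psi=\varphi$ shows that $\F(X,\omega)\subset\tG_k(X,\omega)$. We will
show that $\varphi+h$ satisfies Definition~\ref{deflocal} whenever
$\varphi\in\tG_k(X,\omega)$ and $h$ is a local potential of $\omega$. The
local currents then patch to global currents $[\omega_\varphi]^p$ and
$S_p^\omega(\varphi)$, and we get the following extension of
\cite[Theorems~1.8--1.10]{AWW}.

\begin{thm}\label{global}
Let $\varphi\in\tG_k(X,\omega)$, let $g$ be a bounded $\omega$-psh
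function, and put $\varphi_\ell=\chi_\ell\circ(\varphi-g)+g$ with
$\chi_\ell$ as in Theorem~\ref{local}. Then, for $p\leq k+1$,
\begin{equation}\label{globallimit}
\omega_{\varphi_\ell}^p\to[\omega_\varphi]^p
+\sum_{j=1}^{p-1}S_j^\omega(\varphi)\w\omega_g^{p-j},
\end{equation}
and
\begin{equation}\label{mass}
\int_X\la\omega_\varphi\ra^p\w\omega^{n-p}
+\sum_{j=1}^p\int_XS_j^\omega(\varphi)\w\omega^{n-j}=V.
\end{equation}
\end{thm}

The sum in \eqref{globallimit} is the only obstruction to convergence along
arbitrary decreasing sequences.

\begin{thm}\label{all}
For $1\leq p\leq n$ and $\varphi\in\tG_{p-1}(X,\omega)$ the following are
equivalent:
\begin{enumerate}
\item[(a)] $\omega_{\varphi_\ell}^p\to[\omega_\varphi]^p$ for every
sequence of bounded $\omega$-psh functions $\varphi_\ell$ decreasing to
$\varphi$;
\item[(b)] $S_j^\omega(\varphi)=0$ for all $j<p$, that is,
$\varphi\in\F_{p-1}(X,\omega)$.
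\end{enumerate}
If they hold with $p=n$, then moreover
$\int_Xg\,\omega_{\varphi_\ell}^n\to\int_Xg\,[\omega_\varphi]^n$ for every
bounded $\omega$-psh function $g$.
\end{thm}

That (b) implies (a) was known for $\varphi\in\F(X,\omega)$, \cite{GZ}, and
for $\varphi\in\G_{p-1}(X,\omega)$, \cite[Corollary~2.2]{CGZ}.

\smallskip

Following Coman, Guedj, and Zeriahi \cite{CGZ}, let $\DMA(X,\omega)$ be the
set of $\varphi\in\psh(X,\omega)$ for which there is a measure
$\MA(\varphi)$ such that $\omega_{\varphi_\ell}^n\to\MA(\varphi)$ whenever
$\varphi_\ell$ are bounded $\omega$-psh functions decreasing to $\varphi$.
This set contains $\F(X,\omega)$ and the functions that are locally in
$\D$. Further subclasses were found in \cite{CGZ} and by Xing \cite{X}. The
problem of characterizing it was raised in \cite{CGZ} and is Question~5 in
\cite{DGZ}. Our main result says that in top degree Theorem~\ref{all}
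cannot be extended to any further function.

\begin{thm}\label{dma}
For an arbitrary $\varphi\in\psh(X,\omega)$ the following are equivalent:
\begin{enumerate}
\item $\varphi\in\DMA(X,\omega)$;
\item each point of $X$ has a neighborhood $U$ in which
$\varphi\geq\psi+w$ for some $\psi\in\F(X,\omega)$ and some $w\in\D(U)$;
\item $\varphi\in\tG_{n-1}(X,\omega)\cap\F_{n-1}(X,\omega)$.
\end{enumerate}
In this case $\MA(\varphi)=[\omega_\varphi]^n$.
\end{thm}

Thus Theorem~\ref{global} applies to all of $\DMA(X,\omega)$, which is not
true of the theorem in \cite{AWW}. We also get the following properties,
which were anticipated in \cite[Section~1.2]{CGZ}. The first two answer
Questions~6 and~11 in \cite{DGZ}.

\begin{cor}\label{consequences}
Let $\varphi\in\DMA(X,\omega)$.
\begin{enumerate}
\item Every $\omega$-psh function $\varphi'\geq\varphi$ is in
$\DMA(X,\omega)$, and $\DMA(X,\omega)$ is convex.
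\item $\1_{\{\varphi>-\infty\}}\MA(\varphi)=\la\omega_\varphi\ra^n$. In
particular, if $\MA(\varphi)$ does not charge $\{\varphi=-\infty\}$, then
$\varphi\in\F(X,\omega)$.
\item If $\varphi_\ell$ are bounded $\omega$-psh functions decreasing to
$\varphi$, then $\omega_{\varphi_\ell}^p\to[\omega_\varphi]^p$ for all
$p\leq n$, and $\int_Xg\,\omega_{\varphi_\ell}^n\to\int_Xg\MA(\varphi)$ for
all bounded $\omega$-psh $g$.
\end{enumerate}
\end{cor}

It was suggested in \cite{CGZ} that on a surface $\DMA(X,\omega)$ might
coincide with $\F_1(X,\omega)$. This is not so, and hence the energy
condition in Theorem~\ref{dma} is essential.

\begin{thm}\label{counter}
Let $\omega$ be the Fubini-Study form on $\Pk^2$. There is a
$\varphi\in\F_1(\Pk^2,\omega)$ and bounded $\omega$-psh functions
$\varphi_\ell$ decreasing to $\varphi$, such that
$\omega_{\varphi_{2\ell}}^2$ and $\omega_{\varphi_{2\ell+1}}^2$ converge to
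Dirac masses at two different points.
\end{thm}

We do not claim that $\tG_k$ is the largest class in which the special
regularizations of Theorem~\ref{local} converge. Some hypothesis is needed
there, by \cite[Example~5.9]{AWW}.

\smallskip

Section~\ref{secprod} collects the background material. The local currents
are constructed in Section~\ref{seclocal}, and Theorem~\ref{local} is
proved in Section~\ref{secreg}. In Section~\ref{secglobal} we pass to
compact manifolds and deduce Theorem~\ref{global}. Sections~\ref{secall}
and~\ref{secdma} contain the proofs of Theorems~\ref{all} and~\ref{dma}.
The last section is devoted to examples, among them Theorem~\ref{counter}.

\section{Monge-Amp\`ere products}\label{secprod}

We normalize $d^c$ so that $dd^c\log|z_1|^2=[z_1=0]$. By $B$ we denote the
unit ball in some coordinate system, and we put $\rho=|z|^2-1$ and
$\beta=dd^c\rho$. Convergence of currents is weak unless it is said to be
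\emph{in mass}, i.e., in total variation on compact sets. Positive currents
that tend weakly to $0$ do so in mass. Differences of unbounded psh
functions are only integrated against measures that do not charge
pluripolar sets.

The following facts can be found in \cite{BT82,BT87} and
\cite[Chapter~III]{D}. If $T$ is a closed positive current and
$u_0,\dots,u_p$ are locally bounded psh functions, then
\begin{equation}\label{BT}
u_0\,dd^cu_1\w\cdots\w dd^cu_p\w T
\end{equation}
is symmetric in $u_1,\dots,u_p$, satisfies the Chern-Levine-Nirenberg
inequality, and is continuous along decreasing sequences with locally
bounded limits. For $T=1$ the products do not charge pluripolar sets and
are local in the plurifine topology. Applying locality to
$\max(a+\epsilon,b)$ and letting $\epsilon\to0$, one gets
\begin{equation}\label{contact}
\1_{\{a=b\}}(dd^ca)^n\leq(dd^cb)^n
\quad\text{if $a\leq b$ are locally bounded and psh.}
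\end{equation}

Let $F$ be a bounded lower semicontinuous function on $B$, respectively on
$X$. We write $P(F)$ for the upper semicontinuous regularization of the
supremum of all psh, respectively $\omega$-psh, functions $\leq F$. Then
$P(F)\leq F$ outside a pluripolar set. By the balayage argument of
\cite{BT82},
\begin{equation}\label{balayage}
\text{the Monge-Amp\`ere measure of $P(F)$ vanishes on the open set
$\{P(F)<F\}$.}
\end{equation}

We will use a standard localization. Let $v$ be a bounded psh function near
$\overline B$. Subtract a constant, and replace $v$ and its convolutions by
their regularized maxima with a large multiple of $\rho$. Near the origin
this changes $v$ only by a constant. We then have smooth psh functions
$v_m\searrow v$ on $B$ with $v_m=v$ outside a fixed compact set. Let
$0\leq\theta\leq1$ be a test function that is $1$ near that set and near
the origin. If $f$ is a difference of bounded psh functions, $T$ is closed
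and positive of bidegree $(j,j)$, and $d=n-j-1\geq0$, then
\begin{equation}\label{parts}
\int_B(v_m-v)\,dd^cf\w T\w\beta^d
=\int_B\theta f\,dd^c(v_m-v)\w T\w\beta^d.
\end{equation}
This is clear for smooth $f$ and follows in general from the continuity of
\eqref{BT}.

\subsection{Non-pluripolar products}

The product $\la dd^cu_1\w\cdots\w dd^cu_j\ra$ is the increasing limit of
the restrictions of $\bigwedge_idd^cu_i^{(t)}$ to $\bigcap_i\{u_i>-t\}$. It
is symmetric, multilinear, and local in the plurifine topology, and it does
not charge pluripolar sets. It is closed when it is locally finite. On a
compact K\"ahler manifold it is always finite. For all this see
\cite[Section~1]{BEGZ}. If $T$ is such a product, then $\la dd^cv\w T\ra$
denotes the product with the additional factor $dd^cv$. The next lemma is
known, cf.\ \cite[Section~3]{V}, but we include a proof.

\begin{lma}\label{np}
If $T=\la dd^cu_1\w\cdots\w dd^cu_j\ra$ is locally finite and $v$ is a
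locally bounded psh function, then $dd^cv\w T=\la dd^cv\w T\ra$.
\end{lma}

\begin{proof}
Localize as above and assume that $u_i\leq0$. The bounded psh functions
$\gamma_t=\max(1+t^{-1}\sum_iu_i,0)$ increase to $1$ outside
$Z=\{\sum_iu_i=-\infty\}$. We have
\[
\gamma_t\,dd^cv_m\w T=\gamma_t\,dd^cv_m\w\bigwedge_idd^cu_i^{(t)},
\]
and in the limit the same holds for $v$. Thus the two currents in the lemma
agree outside $Z$.

Since $\gamma_tT\to T$, the positive currents $dd^c\gamma_t\w T$ tend to
$0$ in mass. Take $f=1-\gamma_t$ and $m=1$ in \eqref{parts} and let
$t\to\infty$. This gives
$\int_Z\theta\,dd^cv\w T\w\beta^d=\int_Z\theta\,dd^cv_1\w T\w\beta^d=0$.
\end{proof}

\subsection{The B\l{}ocki-Cegrell class}

Let $\Ce_0(B)$ be the set of bounded psh functions on $B$ with boundary
values $0$ and finite total Monge-Amp\`ere mass. Let $\Ce(B)$ be the set of
decreasing limits of sequences in $\Ce_0(B)$ with uniformly bounded masses.
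These are Cegrell's classes $\mathcal E_0$ and $\mathcal F$. We need the
following from \cite{C,B06}.
\begin{enumerate}
\item[(C1)] Membership in $\D$ is a local condition, and $\D$ is a convex
cone containing the locally bounded psh functions. We have
$\Ce(B)\subset\D(B)$. A negative function in $\D(B)$ agrees on any given
$G\Subset B$ with a function in $\Ce(B)$.
\item[(C2)] If $W\in\Ce(B)$ and $a$ is psh with $W\leq a\leq0$, then
$a\in\Ce(B)$ and $\int_B(dd^ca)^n\leq\int_B(dd^cW)^n<\infty$.
\item[(C3)] One may integrate by parts in $\Ce_0(B)$, and for
$a_i\in\Ce_0(B)$,
\[
\int_Bdd^ca_1\w\cdots\w dd^ca_n\leq\prod_i\Big(\int_B(dd^ca_i)^n\Big)^{1/n}.
\]
\end{enumerate}

\begin{lma}\label{uniform}
Let $w\in\D(U)$ be negative, let $K\subset U$ be compact, and let $\omega$
be a K\"ahler form on $U$. There is a $C$ such that
\[
\int_K|a|\,(dd^ca)^j\w\omega^{n-j}\leq C,\qquad 0\leq j\leq n-1,
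\]
for all bounded psh functions $a$ on $U$ with $w\leq a\leq0$.
\end{lma}

\begin{proof}
We may assume that $K\subset G\Subset B\Subset U$ with $G$ open, and that
$\omega=\beta$. Choose $W\in\Ce(B)$ equal to $w$ on $G$. Let $\hat a$ be
the largest nonpositive psh function on $B$ that is $\leq a$ on $G$. Then
$\hat a=a$ on $G$, and $\hat a$ dominates both $W$ and a multiple of
$\rho$. By (C2), $\hat a\in\Ce_0(B)$ and its mass is at most that of $W$.
By (C3),
\[
\int_B(-\hat a)(dd^c\hat a)^j\w\beta^{n-j}
=\int_B(-\rho)(dd^c\hat a)^{j+1}\w\beta^{n-j-1}
\]
is bounded independently of $a$.
\end{proof}

\section{Local Monge-Amp\`ere currents -- the classes
$\tG_k(\Omega)$}\label{seclocal}

Fix psh functions $u\leq\psi$ and a locally bounded psh function $b$. Put
\[
u_t=\max(u,b-t),\qquad\psi_t=\max(\psi,b-t),\qquad
f=\psi-u,\qquad f_t=\psi_t-u_t.
\]
Then $f_t\geq0$, and $f_t$ increases to $f$ outside $\{u=-\infty\}$.

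Let $T$ be a locally finite non-pluripolar product of bidegree $(j,j)$,
$j\leq n-1$. We call $T$ \emph{admissible} if $f$ is locally integrable
with respect to $T$, the current $Q=\la dd^c\psi\w T\ra$ is locally finite,
and
\[
Q_t:=dd^c\psi_t\w T\to Q.
\]
The function $\psi_t-\psi^{(t)}$ is bounded by $|b|$ and tends to $0$
outside a pluripolar set. Hence admissibility does not depend on $b$.
Conditions (i) and (ii) in Definition~\ref{deflocal} say that
$\la dd^cu\ra^j$ is admissible.

Assume that $T$ is admissible. By Lemma~\ref{np}, $Q_t=Q$ on
$\{\psi>b-t\}$. Thus $Q_t-\1_{\{\psi>b-t\}}Q$ is positive and tends to $0$,
and so $Q_t\to Q$ in mass. Furthermore,
\begin{equation}\label{R}
R_t:=dd^cu_t\w T=Q_t-dd^c(f_tT)\to R:=Q-dd^c(fT).
\end{equation}
In particular, $R$ is closed and positive and depends neither on $b$ nor on
$\psi$.

The next result allows us to multiply \eqref{R} by discontinuous psh
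functions. A related semicontinuity argument appears in the proof of
\cite[Corollary~2.2]{CGZ}.

\begin{prop}\label{fine}
Let $T$ be admissible and let $v$ be a locally bounded psh function. Then
\begin{enumerate}
\item $f$ is locally integrable with respect to $dd^cv\w T$;
\item $vR_t\to vR$;
\item $(dd^cv)^q\w R_t\to(dd^cv)^q\w R$ for $q\leq n-j-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Localize as in Section~\ref{secprod}. By \eqref{parts},
\begin{multline*}
I_{m,t}:=\int_B(v_m-v)R_t\w\beta^d=\int_B(v_m-v)Q_t\w\beta^d\\
+\int_B\theta f_t\,dd^cv\w T\w\beta^d
-\int_B\theta f_t\,dd^cv_m\w T\w\beta^d.
\end{multline*}
Fix $m$. As $t\to\infty$, the left hand side and the first and last
integrals on the right stay bounded. By Lemma~\ref{np}, $dd^cv\w T$ does
not charge $\{u=-\infty\}$, so (1) follows by monotone convergence. We also
get
\[
\lim_{t\to\infty}I_{m,t}=\int_B(v_m-v)Q\w\beta^d
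+\int_B\theta f\,dd^cv\w T\w\beta^d
-\int_B\theta f\,dd^cv_m\w T\w\beta^d.
\]
Now let $m\to\infty$. The first integral tends to $0$. For each $t$, the
continuity of \eqref{BT} gives
\[
\liminf_{m\to\infty}\int_B\theta f\,dd^cv_m\w T\w\beta^d
\geq\int_B\theta f_t\,dd^cv\w T\w\beta^d,
\]
and the right hand side increases to $\int_B\theta f\,dd^cv\w T\w\beta^d$.
As $I_{m,t}\geq0$, we conclude that $\lim_m\lim_tI_{m,t}=0$. Since
$v_mR_t\to v_mR$ for each $m$ and $v_mR\to vR$, this proves (2).

Suppose that $j\leq n-2$. By Lemma~\ref{np}, $T'=dd^cv\w T$ is a locally
finite non-pluripolar product. Since $Q_t\to Q$ in mass,
\[
dd^c\psi_t\w T'=dd^c(vQ_t)\to dd^c(vQ)=\la dd^c\psi\w T'\ra.
\]
In view of (1), $T'$ is admissible. By (2),
$dd^cu_t\w T'=dd^c(vR_t)\to dd^cv\w R$. Thus (3) follows by induction on
$q$.
\end{proof}

\begin{prop}\label{currents}
Let $u\in\tG_k(\Omega)$ and $p\leq k+1$. Then $[dd^cu]^p$ is independent of
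$\psi$, the current $\la dd^cu\ra^p$ is locally finite, and
\[
S_p(u)=\1_{\{u=-\infty\}}[dd^cu]^p.
\]
Both $[dd^cu]^p$ and $S_p(u)$ are closed and positive.
\end{prop}

\begin{proof}
Take $T=\la dd^cu\ra^{p-1}$ and $b=0$, so that $[dd^cu]^p$ is the current
$R$ in \eqref{R}. By Lemma~\ref{np}, $R_t=\la dd^cu\ra^p$ on $\{u>-t\}$.
Hence $\la dd^cu\ra^p$ is locally finite, and therefore closed. For
$v=\max(u+s,0)$ and $t\geq s$ we have $vR_t=v\la dd^cu\ra^p$, so
$vR=v\la dd^cu\ra^p$ by Proposition~\ref{fine}. As $s$ is arbitrary,
$R=\la dd^cu\ra^p$ on $\{u>-\infty\}$.
\end{proof}

\section{Regularization}\label{secreg}

With Proposition~\ref{fine} at hand we can follow the scheme of
\cite[Section~5]{AWW}. The identity below and the superposition argument
are taken from there. Let $u$ and $v$ be as in Theorem~\ref{local}, and
write $T_j=\la dd^cu\ra^j$ and $u_{[s]}=\max(u,v-s)$.

\begin{lma}\label{telescope}
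If $p\leq k+1$ and $s_1\geq\cdots\geq s_p$, then
\begin{equation}\label{teleq}
dd^cu_{[s_1]}\w\cdots\w dd^cu_{[s_p]}
=T_p+\sum_{j=1}^p\big(dd^cu_{[s_j]}\w T_{j-1}-T_j\big)\w(dd^cv)^{p-j}.
\end{equation}
\end{lma}

\begin{proof}
Let $A_j$ be the product of the first $j$ factors on the left. The current
$A_j-T_j$ vanishes on the plurifine open set $\{u>v-s_{j+1}\}$, and outside
this set $u_{[s_{j+1}]}=v-s_{j+1}$. Hence
$u_{[s_{j+1}]}(A_j-T_j)=(v-s_{j+1})(A_j-T_j)$. Applying $dd^c$ we get
\begin{equation}\label{recursion}
A_{j+1}=dd^cu_{[s_{j+1}]}\w T_j+dd^cv\w(A_j-T_j),
\end{equation}
and \eqref{teleq} follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $L$ be the right hand side of \eqref{locallimit}, and fix a test form
$\xi$. The action of $dd^cu_{[s]}\w T_{j-1}\w(dd^cv)^{p-j}$ on $\xi$ is
continuous in $s$. By Proposition~\ref{fine}, with $b=v$, it converges as
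$s\to\infty$ to the action of $[dd^cu]^j\w(dd^cv)^{p-j}$. By
Lemma~\ref{telescope} and symmetry, the function
\[
\Phi(s)=\int dd^cu_{[s_1]}\w\cdots\w dd^cu_{[s_p]}\w\xi
\]
is therefore bounded on $[0,\infty)^p$ and tends to $\int L\w\xi$ as
$\min_is_i\to\infty$.

The statement is local. After replacing $u$ by $u-c$ and $\chi_\ell(t)$ by
$\chi_\ell(t+c)-c$, we may thus assume that $u\leq v$. Let $\chi_\ell'$
denote the left derivative. By convexity $\chi_\ell'\to1$ pointwise. Put
\[
c_\ell=\chi_\ell'(0),\qquad
\hat\chi_\ell=(\chi_\ell-\chi_\ell(0))/c_\ell,\qquad
\hat u_\ell=\hat\chi_\ell\circ(u-v)+v.
\]
Let $\mu_\ell$ be the probability measure on $[0,\infty)$ with
$\mu_\ell((s,\infty))=\hat\chi_\ell'(-s)$. It has finite first moment since
$\chi_\ell$ is bounded from below, and $\mu_\ell([0,s])\to0$ for each $s$.
For $t\leq0$ we have $\hat\chi_\ell(t)=\int\max(t,-s)\,d\mu_\ell(s)$, so
$\hat u_\ell=\int u_{[s]}\,d\mu_\ell(s)$.

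Since $s\mapsto u_{[s]}$ is Lipschitz in the supremum norm, this integral
is a uniform limit of finite convex combinations. Multilinearity and the
Chern-Levine-Nirenberg inequality give
\[
\int(dd^c\hat u_\ell)^p\w\xi=\int\Phi\,d\mu_\ell^{\otimes p}\to\int L\w\xi.
\]
Finally, $dd^cu_\ell=c_\ell\,dd^c\hat u_\ell+(1-c_\ell)dd^cv$ and
$c_\ell\to1$. For $i\leq p$ the currents $(dd^c\hat u_\ell)^i$ converge, so
the currents $(dd^c\hat u_\ell)^i\w(dd^cv)^{p-i}$ have locally uniformly
bounded mass. Hence $(dd^cu_\ell)^p\to L$ as well.
\end{proof}

\section{Global Monge-Amp\`ere currents}\label{secglobal}

From now on $(X,\omega)$ is compact K\"ahler, and we omit it from the
notation for the classes. We use the following results.
\begin{itemize}
\item Every $\omega$-psh function is a decreasing limit of smooth ones,
\cite{BK}.
\item The integral of $\la\omega_{\varphi_1}\w\cdots\w\omega_{\varphi_n}\ra$
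over $X$ does not decrease when the $\varphi_i$ are replaced by larger
$\omega$-psh functions, \cite{WN}, \cite[Theorem~1.1]{DDL1}.
\item The class $\F$ is convex and contains every $\omega$-psh function
that dominates one of its members up to a constant, \cite{GZ}. Moreover
$\F_n\subset\cdots\subset\F_1$, \cite[Proposition~7.1]{AWW}.
\end{itemize}

\subsection{Functions of full mass}

The three lemmas in this subsection are essentially known, see \cite{GZ}
for the first two and \cite{DDL2} for the third. We prove them in the form
that we need.

\begin{lma}\label{comparison}
Let $\varphi\in\F_q$ and $\phi\in\psh(X,\omega)$, and let $\Theta$ be a
product of $n-q$ currents $\omega_{g_i}$ with $g_i$ bounded and
$\omega$-psh. Then
\[
\int_{\{\varphi<\phi\}}\la\omega_\phi\ra^q\w\Theta
\leq\int_{\{\varphi<\phi\}}\la\omega_\varphi\ra^q\w\Theta.
\]
\end{lma}

\begin{proof}
By Stokes' theorem $\int_X\la\omega_\sigma\ra^q\w\Theta\leq V$ for every
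$\omega$-psh $\sigma$, with equality for $\sigma=\varphi$. Take
$\sigma=\max(\varphi+\epsilon,\phi)$. By Lemma~\ref{np} and plurifine
locality,
\[
\int_{\{\varphi+\epsilon<\phi\}}\la\omega_\phi\ra^q\w\Theta
\leq V-\int_{\{\varphi+\epsilon>\phi\}}\la\omega_\varphi\ra^q\w\Theta
\leq\int_{\{\varphi<\phi\}}\la\omega_\varphi\ra^q\w\Theta.
\]
Now let $\epsilon\to0$.
\end{proof}

Let $\psi\in\F$, and let $\phi\leq0$ be bounded and $\omega$-psh. We have
$\omega_\phi\leq2\omega_{\phi/2}$, so the lemma applied to $\psi$ and
$(\phi-t)/2$ gives, for $q\leq n$,
\begin{equation}\label{tail}
\int_{\{2\psi<\phi-t\}}\omega_\phi^q\w\omega^{n-q}\leq\delta_\psi(t)
:=\max_{i\leq n}\,2^i\int_{\{\psi<-t/2\}}\la\omega_\psi\ra^i\w\omega^{n-i}.
\end{equation}
Note that $\delta_\psi(t)$ is independent of $\phi$ and tends to $0$ as
$t\to\infty$.

\begin{lma}\label{criterion}
Let $\phi_\ell\leq0$ be a decreasing sequence of bounded $\omega$-psh
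functions with pointwise limit $\phi$. Then $\phi\in\F$ if and only if
\[
e(t):=\sup_\ell\int_{\{\phi_\ell<-t\}}\omega_{\phi_\ell}^n\to0,
\qquad t\to\infty.
\]
In this case $g\,\omega_{\phi_\ell}^q\to g\la\omega_\phi\ra^q$ for all
$q\leq n$ and all bounded $\omega$-psh $g$.
\end{lma}

\begin{proof}
The $q$th Monge-Amp\`ere currents of $\phi_\ell$ and $\phi_\ell^{(t+1)}$
agree on $\{\phi_\ell\geq-t\}$ and have the same total mass. Hence they
also have the same mass on $\{\phi_\ell<-t\}$.

If $\phi\in\F$, this mass is at most $\delta_\phi(t)$ by \eqref{tail},
because $\{\phi_\ell<-t\}\subset\{2\phi<\phi_\ell-t\}$. So $e(t)\to0$, and
the two currents differ in mass by $O(\delta_\phi(t))$ uniformly in $\ell$.
The last assertion now follows from the continuity of \eqref{BT}, since
$\omega_{\phi^{(t)}}^q\to\la\omega_\phi\ra^q$ in mass.

Conversely, assume that $e(t)\to0$. Then $\phi\not\equiv-\infty$, for
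otherwise $\{\phi_\ell<-t\}=X$ for large $\ell$. For $\ell\geq i$ the
Monge-Amp\`ere measure of $\phi_\ell^{(t+1)}$ has mass at most $e(t)$ on
the open set $\{\phi_i<-t\}$. Letting $\ell\to\infty$ and then
$i\to\infty$, we see that $\omega_{\phi^{(t+1)}}^n$ has mass at most $e(t)$
on $\{\phi<-t\}$. Thus $\int_X\la\omega_\phi\ra^n\geq V-e(t)$.
\end{proof}

\begin{lma}\label{multiple}
Given $\psi\in\F$ and $A\geq1$, there is a negative $\psi'\in\F$ with
$\psi'\leq A\psi$.
\end{lma}

\begin{proof}
We may assume that $\psi$ is the decreasing limit of smooth negative
$\omega$-psh functions $\psi_\ell$. Let $\phi_\ell=P(A\psi_\ell)$. Then
$\phi_\ell/A\leq\psi_\ell$ and
$\omega_{\phi_\ell}\leq A\omega_{\phi_\ell/A}$, so \eqref{balayage} and
\eqref{contact} give
\[
\omega_{\phi_\ell}^n\leq A^n\1_{\{\phi_\ell=A\psi_\ell\}}\omega_{\psi_\ell}^n.
\]
By Lemma~\ref{criterion}, used in both directions,
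$\psi'=\lim\phi_\ell$ is in $\F$.
\end{proof}

\subsection{The classes $\tG_k(X,\omega)$}

In Definition~\ref{defglobal} we may replace $\psi$ by
$\max(\psi,\varphi)$, and so we can assume that $\psi\geq\varphi$.

\begin{prop}\label{globaltolocal}
Let $\varphi\in\tG_k(X,\omega)$, let $\psi\geq\varphi$ be as in
Definition~\ref{defglobal}, and let $h$ be a local potential of $\omega$.
Then $\varphi+h$ and $\psi+h$ satisfy the conditions of
Definition~\ref{deflocal}.
\end{prop}

\begin{proof}
Only (ii) needs a proof. Let $T=\la\omega_\varphi\ra^j$,
$Q=\la\omega_\psi\w T\ra$, and $M=\int_XT\w\omega^{n-j}$. Given $A\geq1$,
take $\psi'$ as in Lemma~\ref{multiple}. Then $\psi'/A\leq\psi$ and
\[
\omega_{\psi'/A}=(1-1/A)\omega+\omega_{\psi'}/A.
\]
By monotonicity and multilinearity,
$\int_XQ\w\omega^{n-j-1}\geq(1-1/A)M$. Since $A$ is arbitrary, $Q$ has mass
at least $M$.

The current $\omega_{\psi^{(t)}}\w T$ has mass $M$ and dominates
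$\1_{\{\psi>-t\}}Q$. Hence it converges to $Q$. Because
$\psi^{(t)}+h=\max(\psi+h,h-t)$, this says that $T$ is admissible in the
sense of Section~\ref{seclocal}, with $b=h$.
\end{proof}

By \eqref{R}, the current $[dd^c(\varphi+h)]^p$ is the limit of
$\omega_{\varphi^{(t)}}\w\la\omega_\varphi\ra^{p-1}$. It is thus
independent of $h$ and defines a global current $[\omega_\varphi]^p$. We
put $S_p^\omega(\varphi)=[\omega_\varphi]^p-\la\omega_\varphi\ra^p$.

\begin{proof}[Proof of Theorem~\ref{global}]
Theorem~\ref{local} with $u=\varphi+h$ and $v=g+h$ gives
\eqref{globallimit}. To get \eqref{mass}, take
$\varphi_\ell=\varphi^{(\ell)}$ and integrate against $\omega^{n-p}$.
\end{proof}

\section{Arbitrary decreasing sequences}\label{secall}

\begin{proof}[Proof of Theorem~\ref{all}]
The two formulations of (b) are equivalent by \eqref{mass}.

Assume (a), and let $g$ be any smooth real function on $X$. For small
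$\tau$ the function $\tau g$ is $\omega$-psh, and \eqref{globallimit} for
the sequence $\max(\varphi,\tau g-\ell)$ shows that
\[
\sum_{j=1}^{p-1}S_j^\omega(\varphi)\w(\omega+\tau\,dd^cg)^{p-j}=0.
\]
Setting $\tau=0$ we see that the positive currents $S_j^\omega(\varphi)$,
$j<p$, all vanish.

\smallskip

Assume (b). We may suppose that $\varphi\leq-1$ and, after discarding
finitely many terms, that $\varphi_\ell\leq0$. Let $\psi\geq\varphi$ be as
in Definition~\ref{defglobal}, and choose a negative $\psi'\in\F$ with
$\psi'\leq2\psi$. We will compare $\varphi_\ell$ with
\[
\phi_{\ell,m}=\max(\varphi_\ell,\psi'-m),
\]
which is bounded and decreases to $\phi_m=\max(\varphi,\psi'-m)\in\F$ as
$\ell\to\infty$. We have
\begin{equation}\label{difference}
\omega_{\phi_{\ell,m}}^p-\omega_{\varphi_\ell}^p
=dd^c\big((\phi_{\ell,m}-\varphi_\ell)N\big),\qquad
N=\sum_{i=0}^{p-1}\omega_{\varphi_\ell}^i\w\omega_{\phi_{\ell,m}}^{p-1-i}.
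\end{equation}
Let $g$ be bounded and $\omega$-psh, and put
$\Theta=\omega_g\w\omega^{n-p}$ and $T=\la\omega_\varphi\ra^{p-1}$. We
claim that
\begin{equation}\label{key}
\int_X(\phi_{\ell,m}-\varphi_\ell)N\w\Theta\leq\epsilon_g(m)
:=2^{p-1}\int_m^\infty\Big(\int_{\{\psi-\varphi>t/2\}}T\w\Theta\Big)dt.
\end{equation}
The right hand side does not depend on the sequence $\varphi_\ell$. It
tends to $0$ as $m\to\infty$, since $\psi-\varphi$ is integrable with
respect to $T\w\Theta$ by Propositions~\ref{globaltolocal} and~\ref{fine}.

To prove \eqref{key}, let $\sigma=(\varphi_\ell+\psi')/2$ and note that
$\sigma\leq\psi$. The integrand vanishes outside the plurifine open set
$\{\varphi_\ell<\psi'-m\}$. On this set $\phi_{\ell,m}=\psi'-m$, and so
$N\w\Theta\leq2^{p-1}\la\omega_\sigma\ra^{p-1}\w\Theta$ there. Thus the
left hand side of \eqref{key} is at most
\[
2^{p-1}\int_m^\infty\Big(\int_{\{\varphi_\ell<\psi'-t\}}
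\la\omega_\sigma\ra^{p-1}\w\Theta\Big)dt.
\]
Since $\varphi\leq\varphi_\ell$ and $\sigma\leq\psi$,
\[
\{\varphi_\ell<\psi'-t\}\subset\{\varphi<\sigma-t/2\}
\subset\{\varphi<\psi-t/2\}.
\]
As $\varphi\in\F_{p-1}$, we can apply Lemma~\ref{comparison} on the middle
set, and \eqref{key} follows.

Let $\Lambda$ denote either the action on a fixed test form or, if $p=n$,
integration of $g$. By \eqref{difference}, \eqref{key}, and integration by
parts,
\[
|\Lambda(\omega_{\phi_{\ell,m}}^p)-\Lambda(\omega_{\varphi_\ell}^p)|
\leq C\big(\epsilon_0(m)+\epsilon_g(m)\big),
\]
where $C$ depends only on $\Lambda$. By Lemma~\ref{criterion},
$\Lambda(\omega_{\phi_{\ell,m}}^p)\to\Lambda(\la\omega_{\phi_m}\ra^p)$ as
$\ell\to\infty$. Letting $m\to\infty$ we conclude that
$\Lambda(\omega_{\varphi_\ell}^p)$ has a limit, and that the limit is the
same for all sequences.

It remains to identify the limit for $\varphi_\ell=\varphi^{(\ell)}$. For
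test forms it is $\Lambda([\omega_\varphi]^p)$ by \eqref{globallimit} and
(b). If $p=n$, then \eqref{recursion} gives
\[
\omega_{\varphi^{(\ell)}}^n=\omega_{\varphi^{(\ell)}}\w T
+\omega\w\big(\omega_{\varphi^{(\ell)}}^{n-1}-T\big).
\]
The last term tends to $0$ in mass because $\varphi\in\F_{n-1}$. By
Proposition~\ref{fine},
$g\,\omega_{\varphi^{(\ell)}}\w T\to g\,[\omega_\varphi]^n$.
\end{proof}

\section{The domain of the Monge-Amp\`ere operator}\label{secdma}

The main point in Theorem~\ref{dma} is to produce the functions $\psi$ and
$w$ in (2). We let $\psi$ carry the singularities of $\varphi$ along a
small sphere, and we obtain $w$ as an envelope of $\varphi-\psi$ inside the
sphere. Envelopes of differences have been used in \cite{DDL2}, and a
decomposition of a similar kind within Cegrell's classes appears in
\cite{ACCP}.

Let $\varphi\leq-1$ be $\omega$-psh, and fix smooth negative $\omega$-psh
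functions $\varphi_\ell$ decreasing to $\varphi$. Let $B$ be a coordinate
ball on which $\omega$ has a potential $h\leq0$. Let $G\Subset B$ be a
concentric ball, and put $K=\partial G$. The function $\1_K\varphi_\ell$ is
lower semicontinuous on $X$, and we define
\begin{equation}\label{psiK}
\psi_\ell=P(\1_K\varphi_\ell),\qquad\psi=\lim_{\ell\to\infty}\psi_\ell.
\end{equation}
The sequence $\psi_\ell$ is decreasing and
$\varphi_\ell\leq\psi_\ell\leq0$. Moreover $\psi_\ell=\varphi_\ell$ on $K$
outside a pluripolar set.

\begin{prop}\label{factor}
There is a $w\in\Ce(B)$ such that $\varphi\geq\psi+w$ in $G$.
\end{prop}

\begin{proof}
The function $F_\ell=\1_{\overline G}(\varphi_\ell-\psi_\ell)$ is bounded,
nonpositive, and lower semicontinuous on $B$. Let $w_\ell=P(F_\ell)$ be its
psh envelope in $B$. Then $w_\ell\leq0$, and $w_\ell$ dominates
$\varphi_\ell+h$ as well as a multiple of $\rho$. Furthermore,
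\begin{equation}\label{below}
w_\ell+\psi_\ell+h\leq\varphi_\ell+h\quad\text{in }G.
\end{equation}
Indeed, this holds outside a pluripolar set, and both sides are psh.

We claim that
\begin{equation}\label{massbound}
\int_B(dd^cw_\ell)^n\leq V.
\end{equation}
This is clear if $w_\ell\equiv0$. Otherwise $w_\ell<0$ in $B$. By
\eqref{balayage}, $(dd^cw_\ell)^n$ is carried by $\{w_\ell\geq F_\ell\}$.
Now $F_\ell$ vanishes on $B\setminus G$ outside a pluripolar set. Hence
$(dd^cw_\ell)^n$ is carried by the subset of $G$ where equality holds in
\eqref{below}. On this set, by \eqref{contact},
\[
(dd^cw_\ell)^n\leq\big(dd^c(w_\ell+\psi_\ell+h)\big)^n
\leq\omega_{\varphi_\ell}^n.
\]
This proves \eqref{massbound}.

Let $W_\ell$ be the upper semicontinuous regularization of
$\sup_{i\geq\ell}w_i$. Since $w_\ell\leq W_\ell\leq0$, it follows from
\eqref{massbound} and (C2) that $W_\ell\in\Ce_0(B)$ with mass at most $V$.
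Therefore $W_\ell$ decreases to a function $w\in\Ce(B)$, with
$w\geq\varphi+h$. For $i\geq\ell$, \eqref{below} gives
$w_i+\psi\leq\varphi_i\leq\varphi_\ell$ in $G$. Thus
$W_\ell+\psi\leq\varphi_\ell$ almost everywhere, and hence everywhere, in
$G$. Finally let $\ell\to\infty$.
\end{proof}

So far $\varphi$ was arbitrary. In the next proof we use a device familiar
from Demailly's comparison theorem for Lelong numbers,
\cite[Chapter~III, Section~7]{D}.

\begin{prop}\label{sphere}
If $\varphi\in\DMA(X,\omega)$ and $\MA(\varphi)$ does not charge $K$, then
$\psi\in\F$.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{criterion} there are $\delta>0$, numbers
$t_i\to\infty$, and indices $\ell_i$ such that $\omega_{\psi_{\ell_i}}^n$
has mass at least $\delta$ on the open set $O_i=\{\psi_{\ell_i}<-t_i\}$. By
\eqref{balayage} this mass lies on $K\cap O_i$. Each $\psi_\ell$ is
bounded, so $\ell_i\to\infty$, and we may assume that $t_i$ and $\ell_i$
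both increase. Then
\[
\phi_i=\max\Big(\varphi,\frac{\psi_{\ell_i}-t_i}2\Big)
\]
are bounded $\omega$-psh functions that decrease to $\varphi$.

On $O_i$ we have $(\psi_{\ell_i}-t_i)/2>\psi_{\ell_i}\geq\varphi$, and
therefore $\omega_{\phi_i}^n\geq2^{-n}\omega_{\psi_{\ell_i}}^n$ there. So
$\omega_{\phi_i}^n$ has mass at least $2^{-n}\delta$ on the compact set
$K$. The same is then true of the weak limit $\MA(\varphi)$, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dma}]
We may assume that $\varphi\leq-1$. Theorem~\ref{all} with $p=n$ shows that
(3) implies (1), with $\MA(\varphi)=[\omega_\varphi]^n$.

Assume (1), and let $B$ be a coordinate ball centered at a given point. The
measure $\MA(\varphi)$ charges at most countably many of the concentric
spheres. Thus (2) follows from Propositions~\ref{factor} and~\ref{sphere}.

Assume (2). Cover $X$ by finitely many compact sets $K_i\subset U_i$, where
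$\varphi\geq\psi_i+w_i$ in $U_i$ with $\psi_i\in\F$ and $w_i\in\D(U_i)$.
After shrinking $U_i$ and subtracting constants, we may suppose that
$\psi_i$ and $w_i$ are negative and that $\omega$ has a bounded potential
$h_i\leq0$ in $U_i$. By Lemma~\ref{multiple}, applied to the average of the
$\psi_i$, there is a $\psi\in\F$ with $\psi\leq2\psi_i$ for all $i$.

Consider the plurifine open set $E_t=\{\varphi^{(t)}<\psi\}$. In $U_i$ we
have $\varphi^{(t)}\geq\psi/2+w_i$, and so $\varphi^{(t)}>2w_i$ in
$E_t\cap U_i$. Hence $\varphi^{(t)}+h_i$ agrees in $E_t\cap U_i$ with the
bounded psh function
\[
a=\max(\varphi^{(t)},2w_i)+h_i,
\]
which satisfies $2w_i+h_i\leq a\leq0$. Since $2w_i+h_i\in\D(U_i)$,
Lemma~\ref{uniform} and plurifine locality give a constant $C$, independent
of $t$, such that
\begin{equation}\label{Et}
\int_{E_t}|\varphi^{(t)}|\,\omega_{\varphi^{(t)}}^j\w\omega^{n-j}\leq C,
\qquad j\leq n-1.
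\end{equation}
Restricting to $\{\varphi>-t\}$ and letting $t\to\infty$, we get
\[
\int_X(\psi-\varphi)^+\la\omega_\varphi\ra^j\w\omega^{n-j}
\leq\int_{\{\varphi<\psi\}}|\varphi|\,\la\omega_\varphi\ra^j\w\omega^{n-j}
\leq C.
\]
Thus $\varphi\in\tG_{n-1}(X,\omega)$.

Next, a point of $\{\varphi\leq-t\}$ lies in $E_t$ if $\psi>-t$ there, and
it lies in $\{2\psi<\varphi^{(t)}-t/2\}$ otherwise. By \eqref{Et} and
\eqref{tail},
\[
\int_{\{\varphi\leq-t\}}\omega_{\varphi^{(t)}}^{n-1}\w\omega
\leq\frac Ct+\delta_\psi(t/2)\to0.
\]
This means that $\varphi\in\F_{n-1}$, so (3) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{consequences}]
Condition (2) in Theorem~\ref{dma} passes to larger functions. It is
preserved by convex combinations since $\F$ and $\D$ are convex. This gives
the first part. The second part follows from Proposition~\ref{currents} and
the equality $\MA(\varphi)=[\omega_\varphi]^n$. The third follows from
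Theorem~\ref{all}, since
$\tG_{n-1}\cap\F_{n-1}\subset\tG_{p-1}\cap\F_{p-1}$.
\end{proof}

\section{Examples}\label{secex}

We begin with a function to which Theorems~\ref{local} and~\ref{global}
apply, but which has neither finite non-pluripolar energy nor a
well-defined Monge-Amp\`ere measure.

\begin{ex}\label{product}
Let $X=\Pk^1_x\times\Pk^1_y$, and let $\omega$ be the sum of the two
Fubini-Study forms. Put
\[
\lambda(x)=\log\frac{|x|^2}{1+|x|^2},\qquad
\psi(y)=-\big(1-\lambda(y)\big)^{1/2},\qquad
\varphi=\lambda(x)+\psi(y).
\]
The function $\psi$ is the potential, relative to the Fubini-Study form, of
an atomless probability measure $\nu$ on $\Pk^1_y$. Hence
$\psi\in\F(X,\omega)$. Also $\int\psi\,d\nu=-\infty$, because
$\int^\infty t^{1/2}t^{-3/2}\,dt$ diverges.

Identifying $\nu$ with its pullback to $X$, we have
$\la\omega_\varphi\ra=\nu$. Thus $\varphi\notin\G_1(X,\omega)$, and the
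local potential of $\omega_\varphi$ at $x=y=0$ is not in $\G_1$ either. On
the other hand $\psi-\varphi=-\lambda(x)$ is integrable with respect to
$\nu\w\omega$, so $\varphi\in\tG_1(X,\omega)$. One finds that
$S_1^\omega(\varphi)=[x=0]$ and $[\omega_\varphi]^2=[x=0]\w\nu$. Hence
\[
\big(\omega+dd^c\max(\varphi,g-\ell)\big)^2\to[x=0]\w(\nu+\omega_g)
\]
for every bounded $\omega$-psh function $g$.
\end{ex}

\begin{ex}
Keep the notation above, and let $\gamma$ be an $\omega$-psh function that
is smooth except for one logarithmic pole. By Theorem~\ref{dma},
$(\gamma+\psi)/2\in\DMA(X,\omega)$. This function is not in $\F(X,\omega)$,
as it has a positive Lelong number. It is not in $\G_1(X,\omega)$ either,
as $\int\psi\,d\nu=-\infty$.
\end{ex}

\subsection{A mass that moves back and forth}

In the following construction the whole Monge-Amp\`ere mass travels along a
line, infinitely many times, while the line itself carries no mass in the
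limit. Decreasing sequences of truncated potentials of polynomial iterates
also underlie the counterexample of Li and Xia \cite{LX} to the zero-mass
conjecture.

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $\zeta=(z,x,y)$ be homogeneous coordinates on $\Pk^2$, so that
$\omega=dd^c\log|\zeta|^2$ and $V=1$. Put $x_\ell=x$ for odd $\ell$ and
$x_\ell=y$ for even $\ell$, and let $a_\ell$ be the point $\{z=x_\ell=0\}$.
Let $d_\ell=2^\ell-1$. We define homogeneous polynomials $H_\ell$ of degree
$d_\ell$ by
\[
H_1=x,\qquad
H_{\ell+1}=\tfrac12\big(zH_\ell^2
+e^{-d_{\ell+1}t_\ell/2}\,x_{\ell+1}^{d_{\ell+1}}\big),
\]
where $0<t_1<t_2<\cdots$ will be chosen inductively. Set
\[
\phi_\ell=\max\big(\log|z|^2,\,d_\ell^{-1}\log|H_\ell|^2\big)-\log|\zeta|^2,
\qquad\varphi_\ell=\max(\phi_\ell,-t_\ell).
\]

The only common zero of $z$ and $H_\ell$ in $\Pk^2$ is $a_\ell$, and
$\phi_\ell$ depends only on $t_1,\dots,t_{\ell-1}$. We can therefore choose
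$t_\ell$ so large that $\{\phi_\ell\leq-t_\ell\}$ lies within distance
$1/\ell$ of $a_\ell$. Away from $a_\ell$, a local potential of
$\omega_{\phi_\ell}$ is the sum of a pluriharmonic function and
$\max(0,c\log|F|^2)$, where $c>0$ and $F$ is a single holomorphic function.
So $\omega_{\phi_\ell}^2=0$ there. Hence the probability measure
$\omega_{\varphi_\ell}^2$ is carried by $\{\phi_\ell\leq-t_\ell\}$. It
follows that $\omega_{\varphi_{2\ell}}^2\to\delta_{a_2}$ and
$\omega_{\varphi_{2\ell+1}}^2\to\delta_{a_1}$.

On the sphere $|\zeta|=1$ we have
$\log|zH_\ell^2|^2\leq(1+2d_\ell)\phi_\ell=d_{\ell+1}\phi_\ell$, and thus
\[
d_{\ell+1}^{-1}\log|H_{\ell+1}|^2\leq\max(\phi_\ell,-t_\ell).
\]
Consequently $\varphi_{\ell+1}\leq\varphi_\ell$. The limit $\varphi$
satisfies $\varphi\geq\log(|z|^2/|\zeta|^2)$, so it is $\omega$-psh and
locally bounded outside the line $Z=\{z=0\}$.

It remains to show that $\omega_\varphi$ has no mass on $Z$. For
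$0\leq r\leq1$, let $\|H\|_r$ be the maximum of $|H|$ on the torus
$\Gamma_r=\{|z|=r,\ |x|=|y|=1\}$, and put
\[
m_\ell(r)=d_\ell^{-1}\log\|H_\ell\|_r^2.
\]
By induction $m_\ell(r)\leq0$, and by the maximum principle
$m_\ell(r)\geq m_\ell(0)>-\infty$. Since
$zH_\ell^2=2(H_{\ell+1}-H_{\ell+1}|_{z=0})$, we have
$r\|H_\ell\|_r^2\leq4\|H_{\ell+1}\|_r$. Therefore
\[
m_{\ell+1}(r)\geq m_\ell(r)+d_{\ell+1}^{-1}\log(r^2/16).
\]
Put $\tau_i=\sum_{\ell>i}d_\ell^{-1}$. For $\ell\geq i$ and $0<r\leq1$ we
get
\[
\max_{\Gamma_r}\varphi_\ell\geq m_\ell(r)-\log3\geq\tau_i\log r^2-C_i,
\]
with $C_i$ independent of $\ell$ and $r$. As $\Gamma_r$ is compact and
$\varphi_\ell$ decreases, the same bound holds for
$\max_{\Gamma_r}\varphi$.

If $\omega_\varphi$ had mass on $Z$, then by Siu's decomposition
$\omega_\varphi\geq c[Z]$ for some $c>0$. This would give
$\varphi\leq c\log(|z|^2/|\zeta|^2)+C$. Choosing $i$ with $\tau_i<c$ and
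letting $r\to0$, we reach a contradiction. Hence
$\omega_\varphi=\la\omega_\varphi\ra$, that is,
$\varphi\in\F_1(\Pk^2,\omega)$.
\end{proof}

By Theorem~\ref{dma}, this function $\varphi$ has infinite non-pluripolar
energy relative to every function of full mass.

\end{document}
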